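\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,stmaryrd,hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\title{A short proof that symplectic contraction is a null quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hamiltonian group actions, symplectic contraction, symplectic implosion, null foliation}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lane \cite{lane} identifies the symplectic contraction of a Hamiltonian $K$-manifold $M$ with the space of null leaves of a natural decomposition of $M$. We give a short proof, in which $M$ and its contraction are written as quotients of one space and the null leaves are read off from one identity between two-forms. An example shows that, contrary to the original statement, the pieces of the decomposition need not be coisotropic, and the smooth functions constant on leaves need not be closed under the Poisson bracket. We finish by giving a subalgebra for which the contraction is a stratified symplectic space.
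\end{abstract}

\section{Introduction}

A variety with an action of a reductive group degenerates to its horospherical contraction \cite{pop}. Hilgert, Manon and Martens \cite{hmm} found the symplectic counterpart of this degeneration. Given a compact connected Lie group $K$ with maximal torus $T$ and a Hamiltonian $K$-manifold $(M,\omega,\mu)$, they use symplectic implosion \cite{gjs} to build a singular Hamiltonian $K\times T$-space $M^{sc}$ and a map $\Phi_M\colon M\to M^{sc}$.

Lane \cite{lane} described this construction in terms of $M$ alone. The purpose of this note is to give a simpler proof of his theorem, which says that:
\begin{enumerate}[i)]
\item the action and the moment map cut $M$ into submanifolds on which $\omega$ has constant rank, the null leaf through $m$ being $[K_{\mu(m)},K_{\mu(m)}]\cdot m$,
\item the space of all these leaves is $K\times T$-equivariantly homeomorphic to $M^{sc}$, by a map which is a symplectomorphism on each stratum, and
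\item this homeomorphism turns the projection to the leaf space into $\Phi_M$.
\end{enumerate}

The proof in \cite{lane} first computes the null spaces of the pieces with the cross-section theorem, and then constructs the reduced manifolds. Next it shows that $\Phi_M$ is a quotient map, using the theorem of \cite{hmm} that $\Phi_M$ is continuous, proper and surjective. Last, it compares the symplectic forms.

We observe that the comparison of forms, if done first, makes the first two steps unnecessary. For a Weyl chamber $\Delta$ there are two proper surjections
$$M\xleftarrow{\ a\ }K\times\mu^{-1}(\Delta)\xrightarrow{\ p\ }M^{sc},\qquad p=\Phi_M\circ a,$$
and they pull the two symplectic structures back to the same form. The strata of $M^{sc}$ are symplectic by construction, so the null leaves in $M$ can only be the fibres of $\Phi_M$. The same diagram proves the quoted theorem of \cite{hmm}. Beyond elementary Lie theory and topology, we use only what is needed to define the strata of $M^{sc}$.

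The ingredients have precedents. The fibres of $\Phi_M$, and the resulting description of $M^{sc}$ as a topological quotient, are stated in the introduction of \cite{hmm}. Our identity of two-forms expresses the isomorphism $M\cong(M\times T^*K)\sslash_0K$ of \cite[Lemma 4.8]{gjs}, and the same calculation is made on each piece in \cite[\S3]{lane}. Our argument for properness is a variant of \cite[Lemma 2.3]{gjs}.

Two statements of \cite{lane} have to be corrected. The pieces are said there to be coisotropic, and from this it is deduced that the smooth functions constant on leaves form a Poisson algebra. Both claims fail for a product of three spheres (Example \ref{example}). We have therefore written ``constant rank'' in i), and we use a smaller algebra of functions. When the pieces are coisotropic, our statements are the original ones.

Sections 2 and 3 contain the whole proof of i)--iii). Section 4, which they do not depend on, proves the corrected form of Lane's further assertion that $M^{sc}$ is a stratified symplectic space. We do not revisit the application to Gelfand-Zeitlin systems in \cite[\S4]{lane}.

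\section{The pieces of a Hamiltonian $K$-manifold}

Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. The moment map is equivariant and satisfies $d\langle\mu,\xi\rangle=\iota_{\xi_M}\omega$. Fix a closed Weyl chamber $\Delta\subseteq\mathfrak t$; it meets every adjoint orbit exactly once. All points $\lambda$ of a relatively open face $\sigma\subseteq\Delta$ have the same stabilizer $K_\lambda=K_\sigma$, which is connected, and $K_\sigma\subseteq K_\lambda$ for $\lambda\in\overline\sigma$. A prime denotes the commutator subgroup. If $Z_\sigma\subseteq T$ is the connected centre of $K_\sigma$, then $K_\sigma=Z_\sigma K_\sigma'=TK_\sigma'$.

A continuous map is \emph{proper} if it is closed and has compact fibres. Properness survives composition, products, and restriction over a subspace of the target. A proper surjection is a quotient map.

Put $P=\mu^{-1}(\Delta)$. For a face $\sigma$ and a closed subgroup $H\le K_\sigma'$, let $Q$ be a connected component of
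$$\{q\in\mu^{-1}(\sigma):\text{ the stabilizer of $q$ in $K_\sigma'$ is $K_\sigma'$-conjugate to }H\}.$$
The sets $Q$ partition $P$, and each is $K_\sigma$-invariant. The strata of the symplectic implosion are defined by means of the following fact (\cite[Theorem 2.1]{sl}, as applied in \cite[\S2]{gjs}): \emph{$Q$ is a submanifold of $M$, the map $Q\to Q/K_\sigma'$ is a submersion onto a manifold, and $\omega|_Q$ is the pullback of a symplectic form on that manifold.}

The \emph{pieces} of $M$ are the sets $W=K\cdot Q$. They partition $M$, and they do not depend on $(T,\Delta)$ because any two choices are conjugate. They are the connected components of the sets $W_{\sigma,(H)}$ of \cite{lane}.

Let $a(k,m)=km$. Since $K$ is compact and $P$ is closed, $a\colon K\times P\to M$ is a proper surjection. Since $\Delta$ meets each orbit once, its fibre through $(k,q)$ is
\begin{equation}\label{a-fibre}
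\{(kg^{-1},gq):g\in K_{\mu(q)}\}.
\end{equation}

\begin{Lemma}\label{submanifold}
Each piece $W=K\cdot Q$ is a submanifold of $M$, and $a\colon K\times Q\to W$ is a submersion.
\end{Lemma}

\begin{proof}
By \eqref{a-fibre}, $K\times Q$ is the full preimage of $W$ in $K\times P$, and $a$ induces a homeomorphism $K\times_{K_\sigma}Q\to W$. It remains to see that this is an immersion into $M$, and by equivariance we may work at $[e,q]$. If $\xi_M(q)+v=0$ with $v\in T_qQ$, then $[\xi,\mu(q)]=-d\mu(v)$ lies in $\mathfrak t^\perp\cap\mathfrak t=0$. So $\xi\in\mathfrak k_\sigma$, and $(\xi,v)$ is tangent to the fibre \eqref{a-fibre}.
\end{proof}

Write $T^*K=K\times\mathfrak k$, with symplectic form $\Omega=d\langle\lambda,\theta\rangle$, where $\theta=k^{-1}dk$. Define
$$j\colon K\times M\to M\times T^*K,\qquad j(k,m)=\big(m,(k,-\mu(m))\big).$$

\begin{Lemma}\label{identity}
On $K\times M$ we have $a^*\omega=j^*(\omega+\Omega)$.
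\end{Lemma}

\begin{proof}
The right side is $\omega-d\langle\mu,\theta\rangle$. Both sides are invariant under left translation in $K$. At $(e,m)$, on vectors $(\xi,v)$ and $(\eta,w)$, both take the value
$$\omega(v,w)+\langle d\mu(w),\xi\rangle-\langle d\mu(v),\eta\rangle+\langle\mu(m),[\xi,\eta]\rangle.$$
For the left side, expand $\omega(\xi_M+v,\eta_M+w)$ by the moment map equation. For the right side, use $d\theta(\xi,\eta)=-[\xi,\eta]$.
\end{proof}

\section{Symplectic contraction}

We recall the definitions. Write $m\sim m'$ if $m'\in K_{\mu(m)}'\cdot m$, and let $\pi\colon M\to M/{\sim}$ be the projection. The implosion of $M$ is $EM=P/{\sim}$. The action $g\cdot(k,\lambda)=(kg^{-1},g\lambda)$ on $T^*K$ has moment map $\lambda$, and its implosion for the opposite chamber is $ET^*K=(K\times(-\Delta))/{\sim}$. The \emph{symplectic contraction}\footnote{We use the form of the definition given in \cite[\S3]{lane}. The involution $(k,\lambda)\mapsto(k^{-1},-k\lambda)$ of $T^*K$ converts it to that of \cite{hmm}.} is the reduction by the diagonal action of $T$,
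$$M^{sc}=\{([q],[k,\lambda])\in EM\times ET^*K:\mu(q)+\lambda=0\}/T.$$
Let $p\colon K\times P\to M^{sc}$ send $(k,q)$ to the class of $j(k,q)$. The \emph{contraction map} is given by $\Phi_M(kq)=p(k,q)$, and $K\times T$ acts on $M^{sc}$ by $(h,t)\cdot p(k,q)=p(hk,tq)$.

There is one stratum $(S,\omega_S)$ of $M^{sc}$ for each $Q$. It is the Marsden-Weinstein quotient of
$$Q/K_\sigma'\times K/K_\sigma'\times(-\sigma),$$
with the form induced by $\omega+\Omega$, by the torus $T/(T\cap K_\sigma')$. This torus acts freely, as it does so on the middle factor, and the zero level is the graph $\lambda=-\mu(q)$. Thus, by the definition of $S$ and $\omega_S$,
\begin{equation}\label{stratum}
p\colon K\times Q\to S\text{ is a surjective submersion, and }\ p^*\omega_S=j^*(\omega+\Omega)|_{K\times Q}.
\end{equation}

\begin{Theorem}[cf. \cite{lane}]\label{main}
Let $(M,\omega,\mu)$ be a Hamiltonian $K$-manifold.
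\begin{enumerate}[i)]
\item On each piece $W$ the form $\omega|_W$ has constant rank, and its null leaf through $m$ is $K_{\mu(m)}'\cdot m$. The leaf space $W/{\sim}$ has a unique structure of symplectic manifold for which $\pi|_W$ is a submersion pulling the symplectic form back to $\omega|_W$.
\item The map $\Phi_M$ is a proper surjection whose fibres are these leaves. Hence $\Phi_M=\psi\circ\pi$ for a homeomorphism $\psi\colon M/{\sim}\to M^{sc}$.
\item The map $\psi$ takes each $W/{\sim}$ symplectomorphically onto the corresponding stratum $S$. The formula $(h,t)\cdot\pi(kq)=\pi(hktq)$, for $q\in P$, defines a continuous $K\times T$-action on $M/{\sim}$, and $\psi$ is equivariant.
\end{enumerate}
\end{Theorem}

\begin{proof}
The map $P\to EM$ is proper: its fibres are compact, and the saturation of a closed set $C$ is the finite union of the closed sets $K_\sigma'\cdot(C\cap\mu^{-1}(\overline\sigma))$. The same holds for $T^*K$. The product of these two maps is proper over the zero level, whose preimage is $j(K\times P)\cong K\times P$. Dividing by the compact group $T$, we find that $p$ is a proper surjection.

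Let $\mu(q)\in\sigma$. By definition, the fibre of $p$ through $(k,q)$ consists of the points $(k(tl_1)^{-1},tl_2q)$ with $t\in T$ and $l_1,l_2\in K_\sigma'$. Put $g=tl_1$ and $l=l_1^{-1}l_2$. As $K_\sigma=TK_\sigma'$, the fibre is
\begin{equation}\label{p-fibre}
\{(kg^{-1},glq):g\in K_\sigma,\ l\in K_\sigma'\}.
\end{equation}
By \eqref{a-fibre} this is the preimage under $a$ of $kK_\sigma'q=K_{\mu(kq)}'\cdot kq$. So $\Phi_M$ is well defined and surjective, and its fibres are the classes of $\sim$, which are compact and connected. It is continuous because $a$ is a quotient map, and closed because $\Phi_M(C)=p(a^{-1}(C))$. This gives the homeomorphism $\psi$. Since $\psi(\pi(kq))=p(k,q)$, the formula in iii) is the action on $M^{sc}$ transported by $\psi$.

By Lemma \ref{submanifold} and \eqref{stratum}, $a$ and $p$ are submersions of $K\times Q$ onto $W$ and $S$. Therefore $\Phi_M\colon W\to S$ is a smooth surjective submersion. By \eqref{stratum} and Lemma \ref{identity},
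$$a^*\Phi_M^*\omega_S=j^*(\omega+\Omega)=a^*\omega\quad\text{on }K\times Q,\qquad\text{so}\qquad\Phi_M^*\omega_S=\omega|_W.$$
Since $\omega_S$ is nondegenerate, the kernel of $\omega|_W$ is the kernel of $d(\Phi_M|_W)$. Thus $\omega|_W$ has constant rank, and its null leaves are the fibres of $\Phi_M|_W$, these being connected. Transporting the structure of $(S,\omega_S)$ by $\psi$ gives a structure on $W/{\sim}$ as in i). It is unique, because a surjective submersion determines the smooth structure of its target and is injective on forms.
\end{proof}

\begin{Remark}
On an open piece $\omega$ is nondegenerate, so the leaves are points and $\Phi_M$ is a symplectomorphism onto its image, as was shown in \cite{hmm}.
\end{Remark}

\begin{Example}\label{example}
Let $K=SO(3)$ act on the product of coadjoint orbits
$$M=\{(x,y,z)\in(\mathbb R^3)^3:|x|=|y|=1,\ |z|=2\},\qquad\mu=x+y+z.$$
The set $Z=\mu^{-1}(0)=\{(u,u,-2u):|u|=1\}$ is a single orbit, so it is both a piece and a leaf. It is a surface in a $6$-manifold, hence not coisotropic. All other leaves are points, because $K_\lambda$ is abelian for $\lambda\ne0$. No other choice of pieces would help: a connected coisotropic submanifold with $Z$ as a null leaf would be $4$-dimensional, and all its leaves would be surfaces.

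The functions $f=x_1-y_1$ and $g=x_2-y_2$ vanish on $Z$, so they are constant on every leaf. But $\{f,g\}=\pm(x_3+y_3)$ is not constant on $Z$. Hence the algebra $C^\infty(M)^\sim$ of smooth functions constant on leaves is not closed under the bracket. Nor does it carry another bracket compatible with the strata, since that bracket would agree with the one of $M$ on the dense set $M\setminus Z$.
\end{Example}

\section{The stratified symplectic structure}

In place of $C^\infty(M)^\sim$ we take, in the spirit of Dirac's first class functions,
$$\mathcal A=\{f\in C^\infty(M):\text{ the Hamiltonian field $X_f$ is tangent to every piece}\}.$$

We shall use the cross-section theorem \cite[Theorem 2.5]{gjs}. Let $\operatorname{star}\sigma$ be the union of the faces whose closure contains $\sigma$, and let $M_\sigma=\mu^{-1}(K_\sigma\cdot\operatorname{star}\sigma)$. Then $M_\sigma$ is a $K_\sigma$-invariant symplectic submanifold with $T_mM_\sigma=d\mu_m^{-1}(\mathfrak k_\sigma)$, and $K\times_{K_\sigma}M_\sigma\to M$ is a diffeomorphism onto an open set.

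Put $L=K_\sigma'$. It acts on $M_\sigma$ with moment map $\mu_L$, the $\mathfrak l$-component of $\mu$. Under projection to $\mathfrak l$, the faces in $\operatorname{star}\sigma$ correspond bijectively to the faces of the chamber of $L$. For $m\in M_\sigma$ we have $K_{\mu(m)}=Z_\sigma L_{\mu_L(m)}$, so $K_{\mu(m)}'=L_{\mu_L(m)}'$. Consequently \emph{the leaves and pieces of the Hamiltonian $L$-manifold $M_\sigma$ are the nonempty intersections of $M_\sigma$ with those of $M$.}

\begin{Proposition}\label{poisson}
\begin{enumerate}[a)]
\item $\mathcal A$ is a Poisson subalgebra of $C^\infty(M)$ contained in $C^\infty(M)^\sim$, and equal to it if all pieces are coisotropic. If $\mathcal A$ is regarded as an algebra of functions on $M^{sc}$, the inclusions of the strata are smooth Poisson maps.
\item Every compactly supported smooth function $u$ on a stratum $S$ extends to an element of $\mathcal A$ supported in any given neighbourhood of $\operatorname{supp}u$ in $M^{sc}$.
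\end{enumerate}
\end{Proposition}

Part b) shows that $\mathcal A$ is large enough to determine the topology of $M^{sc}$ and the smooth structure of each stratum.

\begin{proof}
a) $\mathcal A$ is a Poisson subalgebra because $X_{fg}=fX_g+gX_f$ and $X_{\{f,g\}}=\pm[X_f,X_g]$. If $f\in\mathcal A$, then $df=\omega(X_f,\cdot)$ kills the kernel of $\omega|_W$, so $f|_W=\Phi_M^*\bar f$ with $\bar f\in C^\infty(S)$. From $\Phi_M^*\omega_S=\omega|_W$ we get $d\Phi_M(X_f)=X_{\bar f}$, and hence $\{f,g\}|_W=\Phi_M^*\{\bar f,\bar g\}$. If $W$ is coisotropic and $f$ is constant on its leaves, then $X_f\in(TW^\omega)^\omega=TW$ along $W$, as in \cite{lane}.

b) The maps $(k,m)\mapsto(kg^{-1},glm)$, with $g\in K_\sigma$ and $l\in L$, form a compact group acting on $K\times M_\sigma$. By \eqref{p-fibre} it fixes the function $p^*u$ on $K\times Q$. Extend $p^*u$ to a smooth function on $K\times M_\sigma$ with compact support in a small invariant neighbourhood of $\operatorname{supp}p^*u$, and average over the group. The result descends to a function $f\in C_c^\infty(K\cdot M_\sigma)$ that extends $\Phi_M^*u$ and has support as required. Each translate $m\mapsto f(km)$ is $L$-invariant on $M_\sigma$.

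After translating, it suffices to show that $X_f$ is tangent to the piece through a point $m\in M_\sigma$. Let $h=f|_{M_\sigma}$. Its Hamiltonian flow on $M_\sigma$ commutes with $L$ and preserves $\mu_L$, so it preserves the pieces of $M_\sigma$. Moreover
$$X_f(m)-X_h(m)\in(T_mM_\sigma)^\omega\subseteq(\ker d\mu_m)^\omega=T_m(K\cdot m),$$
and pieces are $K$-invariant. Thus $f\in\mathcal A$.
\end{proof}

Following \cite[\S1]{sl}, a space is \emph{stratified} if it has a locally finite partition into locally closed manifolds with the following two properties. A stratum that meets the closure of another lies in that closure. Every point has a neighbourhood homeomorphic, compatibly with the strata, to the product of a ball in its stratum with the open cone on a compact stratified space of lower dimension. The proof below adapts the dilation argument used for reductions in \cite{sl} and for implosions in \cite[\S5]{gjs}.

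\begin{Theorem}
The space $M^{sc}$ is stratified by the symplectic manifolds $S$. With the algebra $\mathcal A$, it is a stratified symplectic space in the sense of \cite{sl}.
\end{Theorem}

\begin{proof}
As a proper image of $M$, the space $M^{sc}$ is Hausdorff and second countable. By Proposition \ref{poisson}, only the first statement needs proof.

Call $\rho^{-1}(c)$ a \emph{level} of $M$ if $\rho$ is an invariant smooth function and $c$ is a regular value of its restriction to each piece. Let $N$ be $M$ or a level of $M$. We show, by induction on $\dim N$ and for all $K$ and $M$ at once, that the components of the manifolds $(N\cap W)/{\sim}$ stratify $N/{\sim}$.

Fix a point of $N$, which we may take to be $q\in\mu^{-1}(\sigma)$, and let $H=L_q$. Since $\mu_L(q)=0$, the Marle-Guillemin-Sternberg normal form \cite[\S2]{sl} applies. It identifies a neighbourhood of $L\cdot q$ in $M_\sigma$ with a neighbourhood of $\{0\}\times L/H$ in a Hamiltonian $L$-manifold $V_0\times Y$, where
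$$Y=L\times_H(\mathfrak h^\perp\times V),\qquad\mu_L[l,\nu,v]=l\cdot(\nu+\mu_V(v)).$$
Here $V_0$ is a symplectic vector space with trivial action, $\mathfrak h^\perp\subseteq\mathfrak l$, and $V$ is a unitary $H$-module with $V^H=0$ and quadratic moment map $\mu_V\colon V\to\mathfrak h$. The zero section $L/H$ is a single leaf of $Y$. It is also a piece, because $\mu_L=0$ forces $\nu=0$, and $H_v=H$ then forces $v=0$.

Put $r=|\nu|^2+|v|^4$ and $Y_\epsilon=\{r<\epsilon\}$. A local section of $K\to K/K_\sigma$ now identifies a saturated neighbourhood of $L\cdot q$ in $M$ with $B\times Y_\epsilon$, where $B$ is a ball. In this chart the leaves are the sets $\{b\}\times(\text{leaf of }Y)$, and the pieces are locally $B\times(\text{piece of }Y)$.

If $N=\rho^{-1}(c)$, then $\rho$ is $L$-invariant in the second variable, so its derivative in some coordinate of $B$ is nonzero along $\{0\}\times L/H$. After shrinking, the implicit function theorem expresses that coordinate on $N$ as an $L$-invariant function of the other variables. So $N$ has a chart $B\times Y_\epsilon$ of the same kind, with a ball of one dimension less.

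For $s>0$ the dilation $[l,\nu,v]\mapsto[l,s^2\nu,sv]$ commutes with $L$, multiplies $\mu_L$ by $s^2$, and multiplies $r$ by $s^4$. Hence the dilations permute the leaves and preserve each piece, and $\Sigma=r^{-1}(1)$ is a compact level of $Y$. Since $L/H$ is one leaf, they identify $Y_\epsilon/{\sim}$ with the open cone on $\Sigma/{\sim}$, compatibly with the strata. (If $\Sigma$ is empty, the cone is a point.) All the quotient maps involved are proper, so the image of the chart in $N/{\sim}$ is homeomorphic to the product of $B$ with this cone.

As $\dim\Sigma<\dim N$, the compact space $\Sigma/{\sim}$ is stratified by induction, and it has finitely many strata. This gives the local model, local finiteness and local closedness. Finally, any stratum meeting the chart has all of $B\times\{\text{vertex}\}$ in its closure. So for strata $S$ and $S'$ the set $S\cap\overline{S'}$ is open and closed in the connected manifold $S$, and is therefore empty or equal to $S$.
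\end{proof}

\end{document}
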